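\documentclass[a4paper,12pt]{article}

\usepackage{amssymb,amsmath,amsthm,geometry,tikz,float}
\usepackage[authoryear,round]{natbib}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem*{known}{Theorem K}
\theoremstyle{definition}
\newtheorem{emp}{Example}

\newcommand{\CR}{\mathit{CR}}
\newcommand{\SD}{\mathit{SD}}
\newcommand{\Sw}{\operatorname{Sw}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\step}[1]{\medskip\noindent\textsc{#1}}

\begin{document}

\title{The universality of the crawler's equilibrium lattices}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the assignment of $n$ objects to $n$ agents whose preferences are single-peaked on a connected graph. This covers both the usual single-peaked domain and the unrestricted domain. \citet{kurashita2026} proved that, on a line, the Nash equilibrium allocations of the crawler form a lattice under weak Pareto dominance. We extend this to every \emph{efficient} and \emph{strategy-proof} rule whose truthful allocation dominates all of its equilibrium allocations, a condition that is also necessary. No endowments are assumed. At each profile, the equilibrium allocations of such a rule form a distributive lattice, are generated by explicit pairwise swaps, and coincide with the equilibrium allocations of some crawler. Their number is at most $\binom{n}{\lfloor n/2\rfloor}$, which is sharp. Without efficiency, every finite lattice can occur. Finally, lattice structure does not imply obvious strategy-proofness, even on a line.
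\end{abstract}

\section{Introduction}\label{sec:intro}

Indivisible objects, such as time slots or parking spaces, are to be matched one-to-one with agents, and no money changes hands. A \emph{rule} collects the agents' rankings and selects an allocation. If the rule is \emph{strategy-proof}, truthful reporting is a Nash equilibrium of its direct revelation game, but there may be other equilibria with other outcomes. For instance, two agents who would both gain from an exchange may both decline it, since neither can bring it about alone. We ask what the set of equilibrium allocations can look like.

Suppose first that each agent owns an object. When all strict preferences are possible, top trading cycles \citep{shapley1974} is the only \emph{efficient}, \emph{individually rational}, and \emph{strategy-proof} rule \citep{ma1994}. When preferences are single-peaked on a line, the \emph{crawler} of \citet{bade2019} has these properties as well. \citet{kurashita2026} found that the two rules differ in their equilibria. The equilibrium allocations of the crawler form a lattice under weak Pareto dominance, running from the endowment up to the truthful allocation. Those of top trading cycles need not form a lattice.

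That theorem concerns one rule on one domain, and its proof rests on computing the objects that an agent can obtain under the crawler. We show that the lattice structure has a general cause. Say that a rule satisfies \emph{truthful dominance} if every agent always weakly prefers the truthful allocation to every equilibrium allocation. We allow preferences to be single-peaked on any connected graph, and we assume neither endowments nor non-bossiness.

Our main result is that, for an efficient and strategy-proof rule, truthful dominance is equivalent to lattice structure (Theorem~\ref{thm:main}). The lattice is then distributive, and its joins and meets are computed agent by agent. It consists of the allocations that can be reached from its least element by \emph{uncontested swaps}, a notion that refers to the preferences alone and not to the rule. Moreover, it is the equilibrium lattice of a crawler, for a suitable line, endowment, and profile. Thus no efficient and strategy-proof rule on any of these domains, the unrestricted domain included, can have the lattice property and produce a lattice that the crawler does not.

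Two consequences follow. There are never more than $\binom{n}{\lfloor n/2\rfloor}$ equilibrium allocations, and the crawler attains this number (Corollary~\ref{cor:bound}). If individual rationality is also required, then the graph must be a line and the rule must be the crawler (Corollary~\ref{cor:ir}).\footnote{Kurashita's preprint is also listed under the title \emph{Characterizing the crawler via truthful dominance}, from which we take the name of the property. We have seen only the version cited here, and we do not claim the characterization of the crawler on a line as new.} Efficiency cannot be dropped, since without it every finite lattice occurs (Example~\ref{emp:any}).

\citet{kurashita2026} also asks how lattice structure is related to \emph{obvious strategy-proofness} \citep{li2017}, and observes that the latter does not imply the former. We show that the converse implication fails too, even for efficient and strategy-proof rules on a line (Theorem~\ref{thm:osp}).

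Equilibrium lattices have been found in other models. \citet{bochet2020} obtain them for the sequential allotment rules in the division problem of \citet{sprumont1991}. In school choice with priorities that are acyclic in the sense of \citet{ergin2002}, the equilibrium outcomes of deferred acceptance are the stable matchings \citep{haeringer2009}, which are well known to form a lattice. In our result, no priorities or algorithm are given in advance. Our description by swaps is related to \citet{beynier2021}, who show that on a line the crawler's truthful allocation can be reached by mutually improving swaps. We identify the swaps that preserve equilibrium.

Section~\ref{sec:prelim} sets out the model, Section~\ref{sec:results} presents the results, and Section~\ref{sec:conclusion} concludes. The appendix contains the proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Model}

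There are a set $N$ of $n$ agents and a set $O$ of $n$ objects. The objects are the vertices of a connected undirected graph $G$. A set of objects is \textbf{connected} if it induces a connected subgraph.

A preference $R_i$ is a linear order on $O$, with strict part $P_i$. Its best object is its \textbf{peak}. Write
\[
U(R_i,o)=\{o'\in O: o'\mathbin{R_i}o\},\qquad V(R_i,o)=U(R_i,o)\setminus\{o\}.
\]
The preference is \textbf{single-peaked on $G$} if every upper contour set $U(R_i,o)$ is connected \citep{demange1982,escoffier2020}. In that case $V(R_i,o)$ is empty or connected. Let $\cR$ be the set of these preferences. If $G$ is a path, which we also call a \textbf{line}, then $\cR$ is the usual single-peaked domain. If $G$ is complete, then $\cR$ is the unrestricted domain.

An \textbf{allocation} $x=(x_i)_{i\in N}$ is a bijection from $N$ to $O$. For $S\subseteq N$, let $x(S)=\{x_i:i\in S\}$. A \textbf{rule} $f$ assigns an allocation $f(R)$ to each profile $R\in\cR^n$.

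\subsection{Lattice structure}

Given $R$, write $x\succeq_R y$ if $x_i\mathbin{R_i}y_i$ for all $i$. A nonempty set of allocations is a \textbf{lattice} if any two of its elements have a least upper bound and a greatest lower bound in the set under $\succeq_R$. Being finite, such a lattice is complete.

Let $x\vee y$ be the vector that gives each agent $i$ the better of $x_i$ and $y_i$, and let $x\wedge y$ give her the worse. These vectors need not be allocations. A nonempty set of allocations that is closed under both operations is a sublattice of a product of chains, and hence a distributive lattice.

\subsection{Properties of rules and the crawler}

A rule $f$ is \textbf{efficient} if $x\succeq_R f(R)$ implies $x=f(R)$ for every profile $R$ and allocation $x$. It is \textbf{strategy-proof} if $f_i(R)\mathbin{R_i}f_i(R_i',R_{-i})$ for all $R$, $i$, and $R_i'\in\cR$. It is \textbf{individually rational} for an endowment allocation $\omega$ if $f(R)\succeq_R\omega$ for all $R$.

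A rule is \textbf{obviously strategy-proof} if some extensive game form, with a prescribed strategy for each preference of each agent, yields $f(R)$ at every $R$ and has the following property. Wherever a deviation first departs from a prescribed strategy, the worst outcome still possible under the prescribed strategy is at least as good for the agent as the best outcome possible under the deviation.

Let $<$ be a linear order on $O$, viewed as a line, and let $e$ be an allocation. The \textbf{crawler} $\CR^{<,e}$ keeps two lists: the remaining objects in the order $<$, and the remaining agents in the order of their endowments $e_i$. The $t$-th agent is said to hold the $t$-th object. In each round, the first agent whose best remaining object is not to the right of her holding is assigned that best object, and both are deleted from the lists. On the domain that is single-peaked for $<$, this rule is efficient, strategy-proof, and individually rational for $e$ \citep{bade2019}.

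\subsection{The direct revelation game and Nash equilibrium}

Let $R$ be the true profile. A profile of reports $R'\in\cR^n$ is a \textbf{Nash equilibrium} at $R$ if $f_i(R')\mathbin{R_i}f_i(R_i'',R'_{-i})$ for all $i$ and $R_i''\in\cR$. Let $E^f(R)$ be the set of allocations $f(R')$ selected at these equilibria. If $f$ is strategy-proof, then $f(R)\in E^f(R)$. The rule satisfies \textbf{truthful dominance} if $f(R)\succeq_R x$ for all $R$ and all $x\in E^f(R)$.

The earlier result on the crawler reads as follows.

\begin{known}[{\citealp[Theorem 1]{kurashita2026}}]
Let $f=\CR^{<,e}$. For every profile $R$ that is single-peaked for $<$, the set $E^f(R)$ is a lattice with greatest element $f(R)$ and least element $e$.
\end{known}

\subsection{Uncontested swaps}

Fix $R$. Agent $i$ \textbf{envies} agent $j$, or the object $x_j$, at $x$ if $x_j\mathbin{P_i}x_i$. The \textbf{envy graph} at $x$ has an arc from $i$ to $j$ whenever $i$ envies $j$. It has no cycle if and only if no other allocation dominates $x$.

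A \textbf{swap} is an exchange of objects between two agents $i$ and $j$ who envy each other. A third agent $k$ \textbf{contests} the swap if both $i$ and $j$ envy $k$, and $k$ envies at least one of them. On a line, this means that $k$ is located between the two traders and envies one of them. Let $\Sw(R,e)$ be the set of allocations that can be reached from $e$ by zero or more uncontested swaps.

\section{Results}\label{sec:results}

The following example shows how uncontested swaps generate a lattice.

\begin{emp}[\textit{Uncontested swaps on a line}]\label{emp:swaps}
Let $o_1<o_2<o_3<o_4$ and $e=(o_1,o_2,o_3,o_4)$. Agents 1 and 2 have peak $o_4$, and agents 3 and 4 have peak $o_1$. Four swaps are available at $e$, but only the one between agents 2 and 3 is uncontested. For instance, agent 2 contests the swap between agents 1 and 3. Continuing in this way gives the six allocations in Figure~\ref{fig:swaps}. By Theorem~\ref{thm:main} below, they are exactly the equilibrium allocations of the crawler.
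\begin{figure}[H]
\centering
\begin{tikzpicture}[every node/.style={inner sep=3pt},every path/.style={semithick}]
\node (a) at (0,0) {$e=(o_1,o_2,o_3,o_4)$};
\node (b) at (0,1.1) {$(o_1,o_3,o_2,o_4)$};
\node (c) at (-2.4,2.2) {$(o_2,o_3,o_1,o_4)$};
\node (d) at (2.4,2.2) {$(o_1,o_4,o_2,o_3)$};
\node (g) at (0,3.3) {$(o_2,o_4,o_1,o_3)$};
\node (h) at (0,4.4) {$(o_3,o_4,o_1,o_2)$};
\draw (a)--(b); \draw (b)--(c); \draw (b)--(d);
\draw (c)--(g); \draw (d)--(g); \draw (g)--(h);
\end{tikzpicture}
\caption{The set $\Sw(R,e)$ in Example~\ref{emp:swaps}. Each edge is an uncontested swap.}
\label{fig:swaps}
\end{figure}
\end{emp}

Our main theorem gives the same description for every rule with the lattice property, on every graph.

\begin{thm}\label{thm:main}
Let $G$ be any connected graph, and let $f$ be an efficient and strategy-proof rule on $\cR^n$. The following are equivalent.
\begin{enumerate}
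\item[(i)] The rule $f$ satisfies truthful dominance.
\item[(ii)] For every $R$, the set $E^f(R)$ is a lattice.
\item[(iii)] For every $R$, the set $E^f(R)$ is closed under $\vee$ and $\wedge$, and hence is a distributive lattice.
\item[(iv)] For every $R$, there are a linear order $<$ on $O$, an allocation $e$, and a profile $\tilde R$ that is single-peaked for $<$, such that
\[
E^f(R)=E^{\CR^{<,e}}(\tilde R)
\]
and the orders $\succeq_R$ and $\succeq_{\tilde R}$ agree on this set.
\end{enumerate}
When these conditions hold, $f(R)$ is the greatest element of $E^f(R)$, and
\[
E^f(R)=\Sw(R,e),
\]
where $e$ is its least element. If $G$ is a line, then (iv) holds with the order of $G$ and with $\tilde R=R$.
\end{thm}

The equivalence of (i)--(iii) and the description by swaps are proved from first principles. Theorem~K enters only in the comparison with the crawler in (iv). The least element $e$ may vary with $R$. Under a serial dictatorship, for example, it is $f(R)$ itself.

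\begin{cor}\label{cor:bound}
If an efficient and strategy-proof rule satisfies the conditions of Theorem~\ref{thm:main}, then $|E^f(R)|\le\binom{n}{\lfloor n/2\rfloor}$ for every $R$. For every $n$, the crawler attains this bound at some profile.
\end{cor}

\begin{cor}\label{cor:ir}
Fix an endowment $\omega$. An efficient, strategy-proof, and individually rational rule satisfying the conditions of Theorem~\ref{thm:main} exists if and only if $G$ is a line. In that case the crawler is the only such rule.
\end{cor}

Efficiency is essential for these restrictions.

\begin{emp}[\textit{Without efficiency, every finite lattice occurs}]\label{emp:any}
Let $L$ be a finite lattice. The map $u\mapsto\{t\in L:u\not\le t\}$ identifies $L$ with a family $\mathcal F$ of sets, ordered by inclusion, that contains $\emptyset$ and is closed under unions. Take one pair of agents for each $t\in L$, any connected graph on $2|L|$ objects, and an endowment $\omega$. Let $A(R)$ be the set of pairs whose two members envy each other at $\omega$. The rule exchanges endowments within the pairs of the largest member of $\mathcal F$ contained in $A(R)$.

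An agent can veto her pair's exchange, and agreeing to it can only help to bring it about. So the rule is strategy-proof and individually rational, and in equilibrium only pairs in $A(R)$ trade. Conversely, each $F\in\mathcal F$ with $F\subseteq A(R)$ arises in equilibrium: the agents in $F$ report their partners' endowments as peaks, and the others report their own. Hence the rule satisfies truthful dominance, and $E^f(R)$ is isomorphic to $L$ when all pairs wish to trade.
\end{emp}

On a line, Theorem~\ref{thm:main} says that a rule with the lattice property agrees at each profile with a crawler, and every crawler is obviously strategy-proof \citep{bade2019}. The rule itself need not be.

\begin{thm}\label{thm:osp}
Let $G$ be a line and $n\ge 11$. There is an efficient and strategy-proof rule that satisfies the conditions of Theorem~\ref{thm:main} and is not obviously strategy-proof.
\end{thm}

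The rule is a serial dictatorship in which the order within each of three pairs of agents depends on the reports of the other two pairs. This cyclic dependence is borrowed from the three-party process without causal order described by \citet{baumeler2016}, often called the Lugano process.

\section{Concluding remarks}\label{sec:conclusion}

For efficient and strategy-proof rules on the domains studied here, a greatest equilibrium allocation at every profile is enough to force a distributive lattice of equilibrium allocations. The lattices that arise are exactly those of the crawler. With individual rationality, lattice structure implies obvious strategy-proofness, because it singles out the crawler. Without individual rationality, neither property implies the other.

Two questions remain open. First, we have described the equilibrium sets of the rules satisfying truthful dominance, but have not listed the rules themselves. Theorem~\ref{thm:osp} shows that they cannot all be found among obviously strategy-proof rules. Second, our proof that meets exist uses preferences that rank two competing objects consecutively, in either order. We do not know whether the equivalence of (i)--(iii) extends to domains that lack such preferences.

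\appendix
\section*{Appendix: Proofs}

In Lemmas~\ref{lem:basic}--\ref{lem:diamond} and Propositions~\ref{prop:meet}--\ref{prop:crawler}, the rule $f$ is efficient and strategy-proof and satisfies truthful dominance. We write $E(R)$ for $E^f(R)$.

A connected set can be enlarged to any connected superset by adding one adjacent vertex at a time. Hence any nested sequence of nonempty connected sets consists of upper contour sets of some preference in $\cR$. All preferences constructed below exist for this reason.

For each object, fix a preference with that peak. Let $R^x$ be the resulting profile in which each agent $i$ has peak $x_i$. By efficiency, $f(R^x)=x$. A preference $R_i$ of agent $i$ \textbf{supports} $x$ if $f(R_i,R^x_{-i})=x$, and a profile supports $x$ if all its components do. Let
\[
B_i(x)=\bigcup\{V(R_i,x_i): R_i\text{ supports }x\}.
\]
These are the objects that $i$ can envy at $x$ without having a profitable deviation. The set $B_i(x)\cup\{x_i\}$ is connected. Part (b) of the first lemma adapts Lemma~3 of \citet{kurashita2026}.

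\begin{lem}\label{lem:basic}
\begin{enumerate}
\item[(a)] \emph{Non-bossiness:} if $f_i(R_i',R_{-i})=f_i(R)$, then $f(R_i',R_{-i})=f(R)$. \emph{Monotonicity:} the same conclusion holds if $U(R_i',f_i(R))\subseteq U(R_i,f_i(R))$.
\item[(b)] $x\in E(R)$ if and only if $R$ supports $x$. In particular, $R$ supports $f(R)$.
\item[(c)] $R_i$ supports $x$ if and only if $V(R_i,x_i)\subseteq B_i(x)$.
\item[(d)] For each $o\in B_i(x)$, some preference of $i$ with peak $o$ supports $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Suppose that $i$ receives the same object at $R$ and at $(R_i',R_{-i})$. By strategy-proofness, each of these profiles is an equilibrium when the other is the true profile. By truthful dominance, each $j\ne i$ weakly prefers each outcome to the other, so the outcomes coincide. Under the hypothesis of monotonicity, strategy-proofness at $R_i$ and at $R_i'$ shows that $i$'s object is unchanged, and non-bossiness applies.

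(b) Let $R'$ be an equilibrium at $R$ with outcome $x$. Strategy-proofness gives $f_i(R_i,R'_{-i})=x_i$, so $f(R_i,R'_{-i})=x$. By monotonicity, the other reports can be replaced one at a time by those in $R^x$. Thus $R_i$ supports $x$. Conversely, if $R$ supports $x$, then $R^x$ is an equilibrium at $R$ by strategy-proofness.

(c) Necessity holds by definition. By strategy-proofness, no report gives $i$ an object of $B_i(x)$ against $R^x_{-i}$, while some report gives her $x_i$. So if $V(R_i,x_i)\subseteq B_i(x)$, then $f_i(R_i,R^x_{-i})=x_i$, and non-bossiness applies.

(d) Take $R_i$ that supports $x$ with $o\in V(R_i,x_i)$. A preference with upper contour sets $\{o\}$, $V(R_i,x_i)$, and $U(R_i,x_i)$ supports $x$ by (c).
\end{proof}

We use truthful dominance in the following form:
\begin{equation}\label{eq:td}
\text{if $R$ supports $x$, then $f(R)\succeq_R x$.}
\end{equation}
In that case every agent whose peak is $x_i$ receives it, and $f(R)=x$ if the envy graph at $x$ has no cycle. Note also that a preference with peak $x_i$ always supports $x$.

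\begin{lem}\label{lem:join}
If $x,y\in E(R)$, then $x\vee y\in E(R)$.
\end{lem}

\begin{proof}
Let $z=x\vee y$. By Lemma~\ref{lem:basic}(d), each agent $i$ has a preference $R_i'$ with peak $z_i$ that supports both $x$ and $y$. By \eqref{eq:td}, $f(R')=z$, so $z$ is an allocation. For each $i$, the profile $(R_i,R'_{-i})$ also supports $x$ and $y$. It therefore gives $z_j$ to each $j\ne i$, and its outcome is $z$. Hence $R_i$ supports $z$.
\end{proof}

\begin{lem}\label{lem:nest}
Let $x_j\in B_i(x)$. Let $C$ be a connected subset of $B_j(x)\cup\{x_j\}$ that contains $x_j$ but not $x_i$. Then $C\subseteq B_i(x)$.
\end{lem}

\begin{proof}
Let $K$ be the connected component of $B_i(x)$ containing $x_j$. It is adjacent to $x_i$. Suppose that $C\not\subseteq K$. Take a path in $C$ from $x_j$ whose last vertex $o$ is its only vertex outside $K$. Then $o\notin B_i(x)\cup\{x_i\}$.

Let $R_j$ rank the vertices of this path first, from $o$ back to $x_j$. Let $R_i$ rank $K$ first, then $x_i$, then $o$. Let $R_i'$ be $R_i$ with $x_i$ and $o$ transposed. All three preferences belong to $\cR$. The first two support $x$, and $R_i'$ does not. Let the other agents have their preferences in $R^x$. At $R$, only $i$ and $j$ envy anyone at $x$, and $j$ does not envy $i$. So $f(R)=x$.

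Let $y=f(R_i',R_{-i})$. By strategy-proofness, $y_i\in\{o,x_i\}$. If $y_i=x_i$, then $y=x$ and $R_i'$ supports $x$, which is false. Hence $y_i=o$.

Let $i$ point to $x_j$, and let each other agent point to her peak. The only object pointed to by two agents is $o$. Starting from $i$, pass repeatedly from an agent to the holder at $y$ of the object she points to. The first agent to be repeated is $i$, since any other would hold an object pointed to by two agents. Trading along this cycle harms nobody and benefits $i$, who prefers $x_j\in K$ to $o$. This contradicts the efficiency of $y$.
\end{proof}

A \textbf{bridge} between distinct objects $a$ and $b$ is a set $K\subseteq O\setminus\{a,b\}$ that is either connected and adjacent to both, or empty with $a$ adjacent to $b$. The interior of any path from $a$ to $b$ is a bridge. Let $x_i=a$ and $x_j=b$, and let $y$ be obtained from $x$ by exchanging these two objects. For the agents $i$ and $j$, the bridge $K$ is
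\begin{itemize}
\item \textbf{locked} at $x$ if $K\cup\{b\}\subseteq B_i(x)$ and $K\cup\{a\}\subseteq B_j(x)$;
\item \textbf{open} at $y$ if $K\subseteq B_i(y)\cap B_j(y)$, $a\notin B_i(y)$, and $b\notin B_j(y)$.
\end{itemize}

\begin{lem}\label{lem:bridge}
With this notation, $K$ is locked at $x$ if and only if it is open at $y$. In that case the following hold, where $k$ is any agent other than $i$ and $j$.
\begin{enumerate}
\item[(a)] If $x_k\in K$, then $a,b\notin B_k(y)$.
\item[(b)] $B_k(y)\subseteq B_k(x)$.
\item[(c)] If $R_k$ supports $x$, and either $x_k\notin K$ or $R_k$ ranks $x_k$ above both $a$ and $b$, then $R_k$ supports $y$.
\item[(d)] If $R_i$ supports $x$ and $b\mathbin{P_i}a$, then $R_i$ supports $y$. The symmetric statement holds for $j$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $T^{ab}\in\cR$ rank $K$ first, then $a$, then $b$. Let $T^{ba}\in\cR$ be $T^{ab}$ with $a$ and $b$ transposed.

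\step{Step 1:} \emph{If $K$ is locked at $x$, then it is open at $y$, and (c) and (d) hold.}
Let $i$ report $T^{ba}$, let $j$ report $T^{ab}$, and let the others report as in $R^x$. This profile supports $x$. By \eqref{eq:td} the others keep their objects, so efficiency selects $y$. The same reasoning applies if $i$ instead reports $R_i$ as in (d). It also applies if $k$ instead reports $R_k$ as in (c). Indeed, $k$ must keep $x_k$: otherwise she receives $a$ or $b$ while $i$ or $j$ receives $x_k$, and someone is worse off than at $x$. In each case the reports support $y$. This proves (c), (d), and $K\subseteq B_i(y)\cap B_j(y)$.

Suppose that $a\in B_i(y)$. By Lemma~\ref{lem:basic}(d), $i$ has a preference with peak $a$ that supports $y$, and $j$ has a preference with peak $a$ that supports $x$. With the other reports as in $R^x$, the resulting profile supports both $x$ and $y$. By \eqref{eq:td}, both agents receive $a$, which is impossible. Symmetrically, $b\notin B_j(y)$.

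\step{Step 2:} \emph{If $K$ is open at $y$, then (a) holds.}
Otherwise, take a path in $B_k(y)\cup\{y_k\}$ from $y_k$ to its first vertex in $\{a,b\}$. If the path ends at $b$, it avoids $y_j=a$. Since $y_k\in K\subseteq B_j(y)$, Lemma~\ref{lem:nest} gives $b\in B_j(y)$, a contradiction. If it ends at $a$, we similarly obtain $a\in B_i(y)$.

\step{Step 3:} \emph{If $K$ is open at $y$, then it is locked at $x$, and (b) holds.}
Let $k$ report any $R_k$ that supports $y$, and let the agents other than $i,j,k$ report as in $R^y$. (If $n=2$, omit $k$.) Write $g(T,T')$ for the outcome when $i$ reports $T$ and $j$ reports $T'$.

The profile with reports $(T^{ba},T^{ab})$ supports $y$. At $y$, agents $i$ and $j$ envy only objects in $K$. An envy cycle would therefore require that $y_k\in K$ and that $k$ envy $a$ or $b$, which (a) excludes. So $g(T^{ba},T^{ab})=y$.

Let $w=g(T^{ab},T^{ab})$. By strategy-proofness, $w_i\in\{a,b\}$. If $w_i=b$, then $w=y$, so $T^{ab}$ supports $y$ for $i$, contrary to $a\notin B_i(y)$. Thus $w_i=a$. Since $w_j\ne a$, monotonicity for $j$ gives $g(T^{ab},T^{ba})=w$. Symmetrically, $g(T^{ba},T^{ba})$ gives $b$ to $j$ and equals $g(T^{ab},T^{ba})$. Hence
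\[
g(T^{ab},T^{ab})=g(T^{ab},T^{ba})=g(T^{ba},T^{ba})=w,\qquad w_i=a,\quad w_j=b.
\]
It follows that $T^{ba}$ supports $w$ for $i$, that $T^{ab}$ supports $w$ for $j$, and that the other agents' reports support $w$. By \eqref{eq:td}, $y$ dominates $w$ at the profile with reports $(T^{ba},T^{ab})$. So each $l\ne i,j$ weakly prefers $x_l=y_l$ to $w_l$. As $x$ and $w$ agree on $i$ and $j$, efficiency gives $w=x$. Therefore $K$ is locked at $x$, and $R_k$ supports $x$. Since $R_k$ was any preference supporting $y$, (b) follows.
\end{proof}

\begin{lem}\label{lem:separate}
Let $K$ and $K'$ be bridges that are locked at $x$ for the same agents $i$ and $j$. If $x_k\in K$ and $B_k(x)$ contains $x_i$ or $x_j$, then $x_k\in K'$.
\end{lem}

\begin{proof}
Take $R_k$ that supports $x$ and has peak $x_i$ or $x_j$. If $x_k\notin K'$, then Lemma~\ref{lem:bridge}(c), applied to $K'$, shows that $R_k$ supports the allocation after the exchange. This contradicts Lemma~\ref{lem:bridge}(a), applied to $K$.
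\end{proof}

The next lemma finds a line inside an arbitrary graph.

\begin{lem}\label{lem:line}
Let $x\in E(R)$, and let $S$ be a strongly connected component of the envy graph at $x$. Then $x(S)$ has a linear order such that, for each $k\in S$, every connected subset of $U(R_k,x_k)$ meets $x(S)$ in a possibly empty interval.
\end{lem}

\begin{proof}
Assume $|S|\ge2$, since otherwise there is nothing to prove. Identify each agent with the object she holds, and call the elements of $S$ \emph{members}. For a member $i$, let $K_i$ be the component of $B_i(x)$ containing the nonempty connected set $V(R_i,x_i)$. Lemma~\ref{lem:nest} gives the following for members $i$ and $j$.
\begin{quote}
(N) If $j\in K_i$, then every connected subset of $K_j\cup\{j\}$ that contains $j$ but not $i$ lies in $K_i$.
\end{quote}
Call a set $Q$ of members \emph{closed} if $S\cap K_m\subseteq Q$ for all $m\in Q$. By strong connectivity, only $\emptyset$ and $S$ are closed.

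Call members $i$ and $j$ \emph{partners} if $j\in K_i$ and $i\in K_j$. Every member $i$ has a partner. Otherwise, by (N), the members in $K_i$ would form a nonempty closed set omitting $i$.

For partners $i$ and $j$, let $M_{ij}$ be the set of vertices other than $i$ that can be reached from $i$ by a path in $K_i\cup\{i\}$ avoiding $j$. Put $W_{ij}=M_{ij}\cup\{i,j\}$. By (N), $M_{ij}\subseteq K_j$. A path in $K_i$ from a vertex of $M_{ij}$ to $j$ avoids $i$ and lies in $M_{ij}\cup\{j\}\subseteq K_j\cup\{j\}$. Thus $M_{ij}\subseteq M_{ji}$, and by symmetry $M_{ij}=M_{ji}$. Every $i$--$j$ path in $K_i\cup\{i\}$ or in $K_j\cup\{j\}$ lies in $W_{ij}$. The interior of such a path is a bridge locked at $x$, and so is each component of $M_{ij}$.

\step{Step 1:} \emph{Let $i,j$ be partners and let $m\in K_i\setminus W_{ij}$ be a member. Then either $K_m\subseteq K_i\setminus W_{ij}$, or $m$ is a partner of $i$ and $W_{ij}\subsetneq W_{im}$.}

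If $K_m$ misses $W_{ij}$, the first alternative follows from (N). Otherwise, take a path in $K_m\cup\{m\}$ from $m$ to its first vertex $v$ in $W_{ij}$. By (N), the predecessor of $v$ lies in $K_i\setminus W_{ij}$. By the definition of $M_{ij}$, such a vertex is not adjacent to $M_{ij}\cup\{i\}$. Hence $v=j$ and $j\in K_m$. Now $W_{ij}$ is a connected subset of $K_j\cup\{j\}$ avoiding $m$, so (N) gives $W_{ij}\subseteq K_m$. Thus $m$ is a partner of $i$. Since $W_{ij}$ is also a connected subset of $K_i\cup\{i\}$ avoiding $m$, we have $W_{ij}\subsetneq W_{im}$.

\step{Step 2:} \emph{For partners $i,j$, every member in $M_{ij}$ lies on every $i$--$j$ path in $W_{ij}$.}

We use induction on $|W_{ij}|$. Let $k\in M_{ij}$ be a partner of $i$. By Lemma~\ref{lem:separate}, $k$ lies on every $i$--$j$ path in $W_{ij}$. Hence $j\notin W_{ik}$, and so $W_{ik}\subsetneq W_{ij}$. The segment from $i$ to $k$ of any $i$--$j$ path in $W_{ij}$ lies in $W_{ik}$. By induction, it contains all members in $W_{ik}$. The same holds for $W_{jk}$ when $k\in M_{ij}$ is a partner of $j$.

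Let $Q$ be the set of members in $M_{ij}$ that belong to none of these sets $W_{ik}$ and $W_{jk}$. A member $m\in Q$ is a partner of neither $i$ nor $j$. So $K_m$ avoids $i$ and $j$, and (N) gives $K_m\subseteq M_{ij}$. By Step 1, $K_m$ misses all the sets $W_{ik}$ and $W_{jk}$. Thus $Q$ is closed. As $i\notin Q$, it is empty.

\step{Step 3:} \emph{Choose partners $i,j$ with $|W_{ij}|$ largest. Then $S\subseteq W_{ij}$, and for each member $k$ the set $K_k\cup\{k\}$ lies in $K_i\cup\{i\}$ or in $K_j\cup\{j\}$.}

By Step 1, the members in $K_i\setminus W_{ij}$ form a closed set, which must be empty. Likewise, $K_j\setminus W_{ij}$ contains no member.

Let $k\in M_{ij}$ be a member, and suppose that $K_k$ contains both $i$ and $j$. Take a path in $K_k\cup\{k\}$ from $k$ to its first vertex in $\{i,j\}$, say $j$, and a path in $K_k$ from $j$ to $i$. By (N), their union with $i$ removed lies in $K_i$. The second path is then an $i$--$j$ path in $W_{ij}$ avoiding $k$, contrary to Step 2. So $K_k$ omits $i$ or $j$, and (N) shows that $K_k\cup\{k\}$ lies in $K_i$ or in $K_j$. Consequently the members in $W_{ij}$ form a nonempty closed set, which is $S$.

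\step{Step 4:} \emph{The order.}

Order the members as they occur on a fixed $i$--$j$ path in $W_{ij}$. Let $k$ be a member and $C$ a connected subset of $U(R_k,x_k)\subseteq K_k\cup\{k\}$. By Step 3 we may assume that $C\subseteq K_i\cup\{i\}$. Suppose that $C$ contains two members but omits a member $m$ between them. Rerouting the fixed path through $C$ then produces an $i$--$j$ path in $K_i\cup\{i\}$ that avoids $m$. This contradicts Step 2.
\end{proof}

\begin{lem}\label{lem:swap}
Let $x\in E(R)$.
\begin{enumerate}
\item[(a)] A swap at $x$ leads to an allocation in $E(R)$ if and only if it is uncontested.
\item[(b)] If $x\ne f(R)$, then there is an uncontested swap at $x$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Let $i$ and $j$ envy each other, with $x_i=a$ and $x_j=b$, and let $y$ be the result of their swap. The interior of any $a$--$b$ path in $U(R_i,a)$ lies in $B_i(x)$, and by Lemma~\ref{lem:nest} also in $B_j(x)$. It is therefore a bridge locked at $x$. The same is true of paths in $U(R_j,b)$.

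Suppose that the swap is uncontested. By Lemma~\ref{lem:bridge}(d), $R_i$ and $R_j$ support $y$. Let $k\ne i,j$. If $k$ envies neither trader, Lemma~\ref{lem:bridge}(c) applies to any of these bridges. Otherwise some trader, say $i$, does not envy $k$. A path in $U(R_i,a)$ then gives a locked bridge avoiding $x_k$, and Lemma~\ref{lem:bridge}(c) applies again. Hence $y\in E(R)$.

Suppose that $k$ contests the swap. Then $i,j,k$ belong to one strongly connected component $S$. In the order of Lemma~\ref{lem:line}, the objects of $x(S)$ that a member envies form an interval omitting her own object, so they lie on one side of it. Since $i$ envies $j$ and $k$, and $j$ envies $i$ and $k$, the object $x_k$ lies between $a$ and $b$. By Lemma~\ref{lem:line}, any $a$--$b$ path in $U(R_i,a)$ contains $x_k$. By Lemma~\ref{lem:bridge}(a), $R_k$ does not support $y$.

(b) Since $f(R)$ dominates $x$, some strongly connected component has at least two members. Order it as in Lemma~\ref{lem:line}. Each member envies members on exactly one side, including her neighbor on that side. The first member envies to the right and the last to the left, so some two consecutive members envy each other. By the preceding paragraph, an agent contesting their swap would be a member between them, and there is none.
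\end{proof}

\begin{lem}\label{lem:diamond}
Let $x,y,z\in E(R)$, and suppose that $z$ results from each of $x$ and $y$ by one swap. Then $x\wedge y\in E(R)$.
\end{lem}

\begin{proof}
Assume $x\ne y$. Let $i,j$ be the agents who swap at $y$, and $k,m$ those who swap at $x$. If the pairs shared an agent, say $i=k$, then $x\vee y$ would give $z_j$ to $j$, give $z_m$ to $m$, and give one of these two objects to $i$. This contradicts Lemma~\ref{lem:join}. So the pairs are disjoint, and $w=x\wedge y$ is obtained from $z$ by undoing both swaps.

Let $a=y_i$ and $b=y_j$, so that $x_i=b$ and $x_j=a$. As in the proof of Lemma~\ref{lem:swap}, some bridge $K$ is locked at $y$ for $i,j$, and some bridge is locked at $x$ for $k,m$. By Lemma~\ref{lem:bridge}, $K$ is open at $z$. Part (b) of that lemma, applied to the swap of $k$ and $m$, then gives
\[
K\subseteq B_i(z)\cap B_j(z)\subseteq B_i(x)\cap B_j(x).
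\]
Suppose that $a\in B_i(x)$. Take $R_i'$ with peak $a$ that supports $x$. It also supports $y$, so $x,y\in E(R_i',R_{-i})$. At this profile $x\vee y$ gives $a$ to both $i$ and $j$, contrary to Lemma~\ref{lem:join}. Thus $a\notin B_i(x)$, and symmetrically $b\notin B_j(x)$.

So $K$ is open at $x$ for $i,j$. By Lemma~\ref{lem:bridge}(b), $B_l(x)\subseteq B_l(w)$ for each $l\ne i,j$. As $w_l=x_l$, the preference $R_l$ supports $w$. Exchanging the roles of the two pairs shows that $R_l$ supports $w$ for each $l\ne k,m$. Every agent is covered by one of these statements.
\end{proof}

The passage from Lemma~\ref{lem:diamond} to arbitrary meets is a standard confluence argument in the style of \citet{newman1942}.

\begin{prop}\label{prop:meet}
The set $E(R)$ is closed under $\wedge$. If $x,z\in E(R)$ and $z\succeq_R x$, then $z\in\Sw(R,x)$. Moreover, $E(R)=\Sw(R,e)$, where $e$ is the least element of $E(R)$.
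\end{prop}

\begin{proof}
Two comparable allocations that differ for at most two agents are equal or one swap apart. We use this fact twice.

Let $x,y\in E(R)$. By Lemma~\ref{lem:swap}, there are sequences $f(R)=x^0,\dots,x^s=x$ and $f(R)=y^0,\dots,y^t=y$ in $E(R)$ in which each step undoes a swap. Put $h(p,q)=x^p\wedge y^q$. We show by induction on $p+q$ that $h(p,q)\in E(R)$. This is clear if $p=0$ or $q=0$. For the inductive step,
\[
h(p+1,q+1)=h(p+1,q)\wedge h(p,q+1).
\]
Each allocation on the right is equal to $h(p,q)$ or one swap below it. If either is equal to $h(p,q)$, their meet is the other. Otherwise Lemma~\ref{lem:diamond} applies. Hence $x\wedge y\in E(R)$, and $E(R)$ has a least element $e$.

If $z\in E(R)$ and $z\succeq_R x$, then $x^s\wedge z,\dots,x^0\wedge z$ is a sequence in $E(R)$ from $x$ to $z$. Each step is trivial or a swap, and these swaps are uncontested by Lemma~\ref{lem:swap}(a). So $z\in\Sw(R,x)$. Taking $x=e$ gives $E(R)\subseteq\Sw(R,e)$. The reverse inclusion follows from Lemma~\ref{lem:swap}(a).
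\end{proof}

\begin{prop}\label{prop:crawler}
Let $e\in E(R)$. There are a linear order $<$ on $O$ and a profile $\tilde R$, single-peaked for $<$, such that $\Sw(R,e)=\Sw(\tilde R,e)$ and the orders $\succeq_R$ and $\succeq_{\tilde R}$ agree on this set.
\end{prop}

\begin{proof}
In this proof, components are the strongly connected components of the envy graph at $e$ under $R$. For each component $S$, order $e(S)$ as in Lemma~\ref{lem:line}. Concatenate these orders to obtain $<$. For $i\in S$, the sets $U(R_i,o)\cap e(S)$ with $o\mathbin{R_i}e_i$ are nested intervals. So there is a preference $\tilde R_i$, single-peaked for $<$, that ranks the objects of $U(R_i,e_i)\cap e(S)$ first, in the same order as $R_i$.

An allocation $x\succeq_R e$ arises from $e$ by trading along envy cycles, so $x(S)=e(S)$ for each component $S$. It follows that the same allocations dominate $e$ under $R$ and under $\tilde R$, and that the two orders agree on them.

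Let $x$ be such an allocation. If $i$ envies $j$ at $x$ under $R$, then at $e$ she envies the holder of $x_j$, who belongs to $j$'s component. Hence every envy cycle at $x$ under $R$ stays within one component. Under $\tilde R$ there is no envy between components, and within a component the two envy relations coincide. Two traders and an agent contesting their swap are linked by envy cycles, and so belong to one component. Therefore the uncontested swaps at $x$ are the same under $R$ and $\tilde R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemma~\ref{lem:join} and Proposition~\ref{prop:meet} show that (i) implies (iii) and the formula $E^f(R)=\Sw(R,e)$. Clearly (iii) implies (ii). Under (ii), the set $E^f(R)$ has a greatest element. It dominates $f(R)\in E^f(R)$, so it equals $f(R)$ by efficiency. Thus (ii) implies (i).

By Theorem~K, every crawler $\CR^{<,e}$ satisfies (i) and has least equilibrium allocation $e$. The formula just proved therefore gives
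\begin{equation}\label{eq:cr}
E^{\CR^{<,e}}(\tilde R)=\Sw(\tilde R,e)
\end{equation}
for every $\tilde R$ that is single-peaked for $<$. If $f$ satisfies (i), apply Proposition~\ref{prop:crawler} to the least element $e$ of $E^f(R)$. Together with \eqref{eq:cr}, this yields (iv). If $G$ is a line, \eqref{eq:cr} applies directly with $\tilde R=R$. Finally, (iv) implies (ii) by Theorem~K.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:bound}]
By Theorem~\ref{thm:main}(iv), we may assume that $G$ is the line $1<\dots<n$. Then $E^f(R)=\Sw(R,e)$.

We first show that no agent reverses direction along a sequence of uncontested swaps. Suppose that $i$ moves right, from $a$ to $b$. Each agent strictly between $a$ and $b$ is envied by both traders, so she envies neither $a$ nor $b$. Hence every object she weakly prefers to her own is strictly between $a$ and $b$. These agents therefore occupy those objects from then on and never envy $b$. Any object to the left of $b$ that $i$ prefers to $b$ is one of those objects. So $i$'s next swap cannot take her left. The case of a move to the left is symmetric.

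Let $A$ be the set of agents $i$ whose peak is to the right of $e_i$. A first move is always in the direction of the peak. So along any sequence of uncontested swaps from $e$, agents in $A$ move only right and the others move only left. Each swap thus strictly increases $\sum_{i\in A}x_i$.

Suppose that $x,y\in E^f(R)$ and $x(A)=y(A)$. The allocation $z=x\vee y$ then satisfies $z(A)=x(A)$. By Proposition~\ref{prop:meet}, $z$ is reached from $x$ by uncontested swaps. The sum is unchanged, so $z=x$. Likewise $z=y$. Hence $x\mapsto x(A)$ is injective, and
\[
|E^f(R)|\le\binom{n}{|A|}\le\binom{n}{\lfloor n/2\rfloor}.
\]

For sharpness, let the $\lfloor n/2\rfloor$ agents with the leftmost endowments have peak $n$, and let the others have peak $1$. An agent of the first kind immediately to the left of an agent of the second kind can always make an uncontested swap with her. So the first group can reach every set of $\lfloor n/2\rfloor$ objects. By \eqref{eq:cr}, the crawler attains the bound.
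\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:ir}]
On a line, the crawler has the required properties by \citet{bade2019} and Theorem~K. Conversely, let $f$ have them. By individual rationality, an agent who reports her endowment as her peak receives it. Hence every preference supports $\omega$, and $B_i(\omega)=O\setminus\{\omega_i\}$ for all $i$. Every bridge is thus locked at $\omega$. By Lemma~\ref{lem:separate}, any two bridges between the same two objects coincide.

If an edge $ab$ lay on a cycle of $G$, the empty set and the remaining vertices of the cycle would be distinct bridges between $a$ and $b$. If a vertex $v$ had three neighbors $a,b,c$, then $\{v\}$ and $\{v,c\}$ would be distinct bridges between $a$ and $b$. So $G$ is a line.

The allocation $\omega$ belongs to $E^f(R)$. It is the least element, because each agent can secure her endowment. By Theorem~\ref{thm:main} and \eqref{eq:cr}, $E^f(R)=\Sw(R,\omega)=E^{\CR^{<,\omega}}(R)$. Comparing greatest elements gives $f(R)=\CR^{<,\omega}(R)$.
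\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:osp}]
Let the line be $1<\dots<n$. For $k=1,2,3$, put $c_k=4k-2$ and $Z_k=\{c_k-1,c_k,c_k+1\}$. The objects at distance two from $c_k$ belong to none of these sets. Single out three pairs of agents $(q_k,p_k)$, and read the indices modulo $3$. Let $\SD$ be the serial dictatorship in which $q_1,p_1,q_2,p_2,q_3,p_3$ choose first, in this order, followed by the others in a fixed order.

\step{The rule.}
Pair $k$ \emph{leans left} if $q_k$ has peak $c_k$ and $p_k$'s best object other than $c_k$ is $c_k-1$. It \emph{leans right} if the same holds with $c_k+1$. Pair $k$ is \emph{active} if pair $k+1$ leans left and pair $k+2$ leans right. This does not depend on pair $k$'s own reports, and at most one pair is active at any profile.

A profile is \emph{exceptional} if some pair $k$ is active and both its members have peak $c_k$. At such a profile, $f$ is the serial dictatorship with $q_k$ and $p_k$ interchanged. Elsewhere $f=\SD$. Every outcome of a serial dictatorship is efficient, so $f$ is efficient.

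Call an allocation \emph{$k$-special} if pair $k$ holds $c_k$ and one of its neighbors, $q_l$ holds $c_l$ for $l\ne k$, $p_{k+1}$ holds $c_{k+1}-1$, and $p_{k+2}$ holds $c_{k+2}+1$. At an exceptional profile with active pair $k$, both $f$ and $\SD$ select $k$-special allocations.

\step{Strategy-proofness.}
We show that each agent $i$ receives her best reported object from a menu $M_i$ that depends only on the others' reports. For an agent outside the three pairs, $M_i$ consists of the objects left by her predecessors. For $i$ in pair $k$, let $D_i$ be the set of objects left at her turn under $\SD$. Put $M_i=D_i$, unless pair $k$ is active and the other member of the pair has peak $c_k$. In that case put
\[
M_{p_k}=D_{p_k}\cup\{c_k\}\quad\text{or}\quad M_{q_k}=D_{q_k}\setminus\{c_k\},
\]
according as $i=p_k$ or $i=q_k$.

If pair $k$ is not active, $f$ and $\SD$ give its members the same objects, as required. If it is active, no other pair is active and $Z_k\subseteq D_{q_k}$. If the other member's peak is not $c_k$, then $f=\SD$ whatever $i$ reports. If it is $c_k$, there are two cases. When $i$ also has peak $c_k$, the interchange gives her the best object in $M_i$. When she has another peak, $\SD$ is used. She then prefers an available neighbor of $c_k$ to $c_k$, so her best objects in $D_i$ and $M_i$ coincide.

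\step{Truthful dominance.}
Let $R'$ be an equilibrium at $R$, and let $x=f(R')$. All menus below are those at $R'$. Each $x_i$ is best in $M_i$ under both $R_i$ and $R_i'$.

\step{Case 1:} \emph{$x$ is not $k$-special for any $k$.}
Then $R'$ is not exceptional, and $x=\SD(R')$. We claim that each $x_i$ is best under $R_i$ among the objects left by $i$'s predecessors. This can fail only if $i=q_k$, pair $k$ is active at $R'$, agent $p_k$ reports peak $c_k$, and $c_k$ is $q_k$'s true best object in $D_{q_k}\supseteq Z_k$. But then $q_k$ holds a neighbor of $c_k$ and $p_k$ holds $c_k$, so $x$ is $k$-special. This proves the claim, and hence $x=\SD(R)$. Since $\SD(R)$ is not special, $R$ is not exceptional. Thus $f(R)=x$.

\step{Case 2:} \emph{$x$ is $k$-special.}
No pair other than $k$ is active at $R'$. Indeed, if pair $k+1$ were active, $p_{k+2}$ would receive $c_{k+2}-1$. If pair $k+2$ were active, $p_{k+1}$ would receive $c_{k+1}+1$.

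Each pair $l$ receives objects in $Z_l$ under both $f(R')$ and $\SD(R')$. So the menu of each member of pair $l$ contains all objects within distance two of $c_l$, except possibly the one that the other member holds at $x$. Moreover, the menu of $q_l$ always contains both neighbors of $c_l$. By single-peakedness, the following hold under both $R$ and $R'$. Each of the six agents ranks her object at $x$ above all objects except possibly that of the other member of her pair. And $q_l$ has peak $c_l$ whenever she holds $c_l$. In particular, pair $k$ is active at both profiles.

Let pair $k$ hold $\{c_k,d\}$ at $x$. The true peaks of its members lie in this set. If the peaks differ, $f(R)$ gives each member her peak. If both are $d$, then $q_k$ holds $d$ at $x$, since $d\in M_{q_k}$. If both are $c_k$, then $p_k$ holds $c_k$ at $x$. Otherwise $q_k$ would hold it and report it as her peak, so that $c_k\in M_{p_k}$ and $p_k$ would deviate. In these last two cases, $f(R)$ agrees with $x$ on pair $k$.

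In every case, $f(R)$ gives pair $k$ the objects $\{c_k,d\}$ and leaves both members at least as well off as at $x$. The other two pairs receive their objects in $x$. So do the remaining agents, each of whom holds at $x$ her true best object among those left by her predecessors. Hence $f(R)\succeq_R x$.

\step{Failure of obvious strategy-proofness.}
We use the pruning argument of \citet{li2017}. Fix the preferences of all agents other than $p_1,p_2,p_3$, giving each $q_k$ peak $c_k$. Let $p_k$ have one of two preferences with peak $c_k$: the preference $\lambda_k$, with second choice $c_k-1$, or $\rho_k$, with second choice $c_k+1$. On these eight profiles, $p_k$ receives $c_k$ if pair $k$ is active and her second choice otherwise. For either of her preferences, both cases occur.

Suppose that a game form implements $f$ in obviously dominant strategies, and fix the moves of chance, if any. The eight plays do not all have the same outcome, so there is a first node at which they separate. All eight reach this node, and the agent moving there is some $p_k$ whose two preferences prescribe different actions. With preference $\lambda_k$, following her strategy may give her $c_k-1$. Following the strategy for $\rho_k$ instead may give her $c_k$, which she prefers. This contradicts obvious dominance.
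\end{proof}

\end{document}
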